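\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PR}{{\bf NP}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\bH}{{\mathbb H}}
\newcommand{\Sch}{{\mathcal R(\mathbb B,\overline{\mathbb B})}}

\begin{document}

\title[The quaternionic Nevanlinna--Pick theorem]{Nevanlinna--Pick interpolation in the
quaternionic unit ball: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Alpay, Bolotnikov, Colombo and Sabadini that a
Nevanlinna--Pick problem for slice regular functions bounded by one in the quaternionic unit
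ball is solvable exactly when its Pick matrix is positive semidefinite. Necessity follows from
Parseval's identity on a circle. For sufficiency we solve a linear system and check all the
properties of the resulting function by expanding one sum of squares. Singular Pick matrices and
nodes on a common sphere need no separate treatment. We also recover the uniqueness criterion and
the linear fractional description of all solutions.
\end{abstract}

\maketitle

\section{Introduction}

Let $\bH$ be the skew field of quaternions, with conjugation $p\mapsto\bar p$, modulus $|p|$ and
real part ${\rm Re}\,p$, and let $\B=\{p\in\bH:|p|<1\}$. Put $\mathbb S=\{I\in\bH:I^2=-1\}$.
Each $I\in\mathbb S$ spans, together with $1$, a copy $\mathbb C_I$ of the complex plane. The
conjugacy class $[p]$ consists of the quaternions with the same real part and modulus as $p$. It
is a $2$-sphere, which shrinks to a point when $p$ is real. We work with the notion of
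regularity due to Gentili and Struppa \cite{genstr}.

\begin{definition}\label{D:1}
A real differentiable function $f:\B\to\bH$ is {\em slice regular} if
$$
\Big(\frac{\partial}{\partial \xi}+I\frac{\partial}{\partial \eta}\Big)f(\xi+I\eta)=0
\quad\mbox{on $\B\cap\mathbb C_I$, for every $I\in\mathbb S$}.
$$
\end{definition}

We write $\mathcal R(\B)$ for the set of these functions and $\Sch$ for the subset of those with
$|f|\le1$ on $\B$. The classical problem of Pick and Nevanlinna \cite{pick,nevan} has the
following counterpart.

\medskip

$\PR$: {\em For distinct nodes $p_1,\ldots,p_n\in\B$ and values $s_1,\ldots,s_n\in\bH$, find
$S\in\Sch$ with $S(p_i)=s_i$ for all $i$.}

\medskip

Its {\em Pick matrix} is the Hermitian matrix
\begin{equation}\label{1.1}
P=\left[\sum_{k=0}^\infty p_i^k(1-s_i\bar s_j)\bar p_j^k\right]_{i,j=1}^n .
\end{equation}
As usual, $P\ge0$ means that $xPx^*\ge0$ for every quaternionic row $x$, and $P>0$ means that the
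inequality is strict for $x\ne0$. The next two theorems are due to Alpay, Bolotnikov, Colombo and
Sabadini \cite{abcs}. Our main purpose is to give a simple proof of the first.

\begin{theorem}\label{T:main}
The problem $\PR$ is solvable if and only if $P\ge0$.
\end{theorem}

\begin{theorem}\label{T:det}
Suppose that no conjugacy class contains three of the nodes. Then the problem $\PR$ has exactly
one solution if and only if $P\ge0$ and $P$ is singular.
\end{theorem}

The proof in \cite{abcs} first identifies $\Sch$ with the contractive multipliers of the
quaternionic Hardy space. It then reduces to at most two nodes on each sphere, solves the case
$P>0$ by Potapov's method of matrix inequalities, and settles the singular case by a further
reduction. We refer to \cite{abcs2,acs} for later developments of the theory. Bisi and Cordella
\cite{bc} solve the problem by a Schur algorithm when the nodes are real. One can also transfer
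theorems from complex operator theory, as Lin, Lu and Zu \cite{llz} do for Leech's factorization
theorem.

The proof given here uses no Hardy space, no $\star$-product, no matrix factorization and no
complex interpolation theorem. The only fact about slice regular functions that it needs is the
power series expansion. The solution is obtained from the linear equation
\begin{equation}\label{1.2}
x\,(P+NN^*)-p\,xPT^*=E^*,\qquad S(p)=xN,
\end{equation}
for an unknown row $x$, where
\begin{equation}\label{1.3}
T=\begin{bmatrix}p_1&&0\\&\ddots&\\0&&p_n\end{bmatrix},\qquad
E=\begin{bmatrix}1\\ \vdots\\ 1\end{bmatrix},\qquad
N=\begin{bmatrix}s_1\\ \vdots\\ s_n\end{bmatrix}.
\end{equation}
One inequality, Lemma \ref{L:key}, shows that this equation is solvable and that $S$ is well
defined, bounded by one, slice regular, and equal to $s_i$ at $p_i$.

Both halves of the argument have precedents. The combination of the pointwise bound \eqref{2.2}
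with Parseval's identity comes from \cite[Section 3]{abcs}. We apply it to series in negative
powers of the variable, which removes the passage through multipliers, their adjoints and regular
conjugates. In the complex case, the function \eqref{1.2} is the known central solution
\cite{ffgk}, which the lurking isometry argument \cite{kky,ball} also produces. That argument
factors $P$, builds an isometry from the factor, and then studies a transfer function.
Equation \eqref{1.2} and Lemma \ref{L:key} replace these steps; see Remark \ref{R:central}.

Section 2 contains the preliminaries, and Sections 3 and 4 prove the two halves of Theorem
\ref{T:main}. The rest of the paper draws consequences. In Section 5 we obtain the description of
all solutions given in \cite{abcs} for $P>0$, and in Section 6 we prove Theorem \ref{T:det}.

\section{Slice regular functions and the Stein identity}

By \cite{genstr}, the functions in $\mathcal R(\B)$ are exactly the sums of power series
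\begin{equation}\label{2.1}
S(p)=\sum_{m=0}^\infty p^mS_m\qquad(S_m\in\bH)
\end{equation}
that converge absolutely on $\B$. Such a function is real analytic on $(-1,1)$ with Taylor
coefficients $S_m$, so it is determined by its values on any open real subinterval.

For $\alpha\neq0$ we have $\sum p^m\alpha S_m=\alpha S(\alpha^{-1}p\alpha)$ and
$|\alpha^{-1}p\alpha|=|p|$. Hence
\begin{equation}\label{2.2}
\Big|\sum_{m=0}^\infty p^m\alpha S_m\Big|\le|\alpha|\qquad\mbox{for all }S\in\Sch,\ p\in\B,\
\alpha\in\bH.
\end{equation}

In the notation \eqref{1.3} the Pick matrix is $P=\sum_{k\ge0}T^k(EE^*-NN^*)T^{*k}$. Thus for
every row $x\in\bH^{1\times n}$,
\begin{equation}\label{2.3}
xPx^*=\sum_{k=0}^\infty|xT^kE|^2-\sum_{k=0}^\infty|xT^kN|^2,
\end{equation}
and $P$ satisfies the Stein identity, which we write as
\begin{equation}\label{2.4}
G:=P+NN^*=TPT^*+EE^*.
\end{equation}
We also recall that $A\ge0$ and $xAx^*=0$ imply $xA=0$. To see this, expand
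$(x+ty)A(x+ty)^*\ge0$ with $y=xA$ and $t$ small and real.

\section{Positivity of the Pick matrix}

\begin{lemma}\label{L:par}
Let $S\in\Sch$ be as in \eqref{2.1}. Let $a_k\in\bH$ satisfy $a_k=0$ for $k<0$ and
$|a_k|\le M\rho^k$ for $k\ge0$, where $0\le\rho<1$. Put $b_k=\sum_{m\ge0}a_{k+m}S_m$ for
$k\in\mathbb Z$. Then
$$
\sum_{k\in\mathbb Z}|b_k|^2\le\sum_{k\ge0}|a_k|^2 .
$$
\end{lemma}

\begin{proof}
For $\rho<|z|<1$ let $a(z)=\sum z^{-k}a_k$. By absolute convergence,
\begin{equation}\label{3.1}
b(z):=\sum_{m\ge0}z^ma(z)S_m=\sum_{k\in\mathbb Z}z^{-k}b_k,
\end{equation}
and $|b(z)|\le|a(z)|$ by \eqref{2.2}. Fix $I\in\mathbb S$ and $r\in(\rho,1)$, and average
$\overline{b(z)}b(z)\le\overline{a(z)}a(z)$ over the circle $z=re^{I\theta}$. The mixed terms,
such as $\bar b_j\bar z^{-j}z^{-k}b_k$ with $j\neq k$, have mean zero, so
$$
\sum_{k\in\mathbb Z}r^{-2k}|b_k|^2\le\sum_{k\ge0}r^{-2k}|a_k|^2 .
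$$
Keep finitely many terms on the left and let $r\to1$.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{T:main}]
Let $S$ be a solution and let $x$ be a row. Apply Lemma \ref{L:par} to
$a_k=xT^kE=\sum_ix_ip_i^k$ $(k\ge0)$, with $\rho=\max|p_i|$. For $k\ge0$ we have
$b_k=\sum_ix_ip_i^kS(p_i)=xT^kN$. By \eqref{2.3},
\begin{equation}\label{3.2}
xPx^*=\sum_{k\ge0}|a_k|^2-\sum_{k\ge0}|b_k|^2\ge\sum_{k<0}|b_k|^2\ge0 .
\end{equation}
\end{proof}

\begin{remark}
The lemma also gives the coefficient test of \cite{abcs}: a function \eqref{2.1} in
$\mathcal R(\B)$ belongs to $\Sch$ if and only if all the lower triangular Toeplitz matrices
${\bf S}_\ell=[S_{j-k}]_{j,k=0}^\ell$ are contractions. Indeed, if $a_k=0$ for $k>\ell$, then
$(a_0,\ldots,a_\ell){\bf S}_\ell=(b_0,\ldots,b_\ell)$, which proves necessity. For sufficiency,
apply ${\bf S}_\ell$ to the row $(1,p,\ldots,p^\ell)$ and let $\ell\to\infty$ to get
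$\sum_k|p^kS(p)|^2\le\sum_k|p^k|^2$.
\end{remark}

\section{Construction of a solution}

In this section $P\ge0$, so that also $G\ge0$. For $p\in\B$ define a real linear map on rows by
$$
L_px=xG-p\,xPT^* .
$$

\begin{lemma}\label{L:key}
If $L_px=cE^*$ with $c\in\bH$, then
\begin{equation}\label{4.1}
(1-|p|^2)\,xPx^*+|xN|^2\le|c|^2 .
\end{equation}
In particular, $L_px=0$ implies $xN=0$ and $xG=0$.
\end{lemma}

\begin{proof}
Using $G=TPT^*+EE^*$ and then the hypothesis, we get
\begin{align*}
0&\le(px-xT)P(px-xT)^*+|c-xE|^2\\
&=|p|^2xPx^*+|c|^2+xGx^*-2\,{\rm Re}\,\big((p\,xPT^*+cE^*)x^*\big)\\
&=|p|^2xPx^*+|c|^2-xGx^*.
\end{align*}
This is \eqref{4.1}, since $xGx^*=xPx^*+|xN|^2$. If $c=0$, both terms on the left of \eqref{4.1}
vanish, and hence so does $xGx^*$.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{T:main}]
Let $V$ be the space of rows $x$ such that $xv=0$ for every column $v$ with $Gv=0$. If $Gv=0$,
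then $v^*TPT^*v+|E^*v|^2=0$, so $PT^*v=0$ and $E^*v=0$. Hence $V$ contains $E^*$ and the range
of $L_p$. If $x\in V$ and $L_px=0$, then $Gx^*=0$ by Lemma \ref{L:key}, and so $xx^*=0$. Thus
$L_p$ is injective on the finite-dimensional space $V$, and there is a unique $x(p)\in V$ with
\begin{equation}\label{4.2}
L_p\,x(p)=E^* .
\end{equation}
Put $S(p)=x(p)N$. Then $|S(p)|\le1$ by \eqref{4.1} with $c=1$.

\smallskip

{\em Regularity.} By Cramer's rule over $\mathbb R$, the row $x(p)$ depends smoothly on $p$.
Differentiating \eqref{4.2} at $p=\xi+I\eta$ gives
$$
L_p(\partial_\xi x)=xPT^*,\qquad L_p(\partial_\eta x)=I\,xPT^* .
$$
Since $p$ commutes with $I$, the map $L_p$ commutes with left multiplication by $I$. Therefore
$L_p(\partial_\xi x+I\partial_\eta x)=0$, and Lemma \ref{L:key} gives
$\partial_\xi S+I\partial_\eta S=0$.

\smallskip

{\em Interpolation.} The $i$-th coordinate row $e_i$ satisfies $p_ie_i=e_iT$, so
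$$
L_{p_i}e_i=e_i(G-TPT^*)=e_iEE^*=E^*.
$$
Therefore $L_{p_i}(x(p_i)-e_i)=0$, and Lemma \ref{L:key} gives $S(p_i)=e_iN=s_i$.
\end{proof}

This completes the proof of Theorem \ref{T:main}.

\begin{remark}\label{R:central}
Let $G^+$ be the Moore--Penrose inverse of $G$. Solving \eqref{4.2} for real $p$ near zero yields
the Taylor coefficients of our solution:
$$
S(p)=\sum_{k=0}^\infty p^k\,E^*G^+(PT^*G^+)^kN .
$$
If one factors $P=\Lambda\Lambda^*$, this is the transfer function of the partial isometry
$\begin{bmatrix}T\Lambda&E\end{bmatrix}^*G^+\begin{bmatrix}\Lambda&N\end{bmatrix}$, which is the
connection with the lurking isometry argument. A computation of the same kind as the case $c=0$
of Lemma \ref{L:key} is used by Bolotnikov \cite{bol} for three nodes on one sphere.
\end{remark}

\begin{corollary}\label{C:inf}
Let $\Omega\subset\B$. A function $\sigma:\Omega\to\bH$ extends to a function in $\Sch$ if and
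only if the Pick matrix of its values on each finite subset of $\Omega$ is positive semidefinite.
\end{corollary}

\begin{proof}
Lemma \ref{L:par} with $a_0=1$ and all other $a_k=0$ shows that $|S_m|\le1$ for $S\in\Sch$. Each
evaluation $(S_m)\mapsto\sum p^mS_m$, $p\in\B$, is continuous on the compact product space
$\overline{\B}^{\,\mathbb N}$. So $\Sch$ is compact in this topology, and its subsets
$\{S:S(p)=\sigma(p)\}$ are closed. They have a common point if and only if any finitely many of
them do. Now apply Theorem \ref{T:main}.
\end{proof}

\section{The indeterminate case}

Let $P>0$. To describe all solutions we need the $\star$-product on $\mathcal R(\B)$, that is, the
Cauchy product of power series. It satisfies $(g\star f)(p)=\sum p^mg(p)f_m$, and so it is the
pointwise product at real points. We use the standard fact that a function
$f\in\mathcal R(\B)$ with no zeros in $\B$ has a two-sided $\star$-inverse
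$f^{-\star}\in\mathcal R(\B)$; see \cite{gss}.

Following \cite{abcs}, let ${\bf I}_n$ be the identity matrix and put
$$
J=\begin{bmatrix}1&0\\0&-1\end{bmatrix},\qquad C=\begin{bmatrix}E^*\\N^*\end{bmatrix},\qquad
F(p)=\sum_{k=0}^\infty p^kCT^{*k},
$$
$$
\Theta(p)=\begin{bmatrix}\Theta_{11}(p)&\Theta_{12}(p)\\ \Theta_{21}(p)&\Theta_{22}(p)
\end{bmatrix}={\bf I}_2+(p-1)F(p)P^{-1}({\bf I}_n-T)^{-1}C^*J .
$$
The following identity is the standard one for this function.

\begin{lemma}\label{L:theta}
For real $t,\tau\in(-1,1)$,
\begin{equation}\label{5.1}
J-\Theta(t)J\Theta(\tau)^*=(1-t\tau)F(t)P^{-1}F(\tau)^* .
\end{equation}
Moreover, $|\Theta_{22}(p)|>|\Theta_{21}(p)|$ for all $p\in\B$.
\end{lemma}

\begin{proof}
Let $W(t)=F(t)P^{-1}({\bf I}_n-T)^{-1}$. Then $C=W(t)({\bf I}_n-T)P({\bf I}_n-tT^*)$, and
$C^*JC=P-TPT^*$ by \eqref{2.4}. So the left side of \eqref{5.1} is $W(t)XW(\tau)^*$, where
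\begin{align*}
X&=(1-t)({\bf I}_n-\tau T)P({\bf I}_n-T^*)+(1-\tau)({\bf I}_n-T)P({\bf I}_n-tT^*)\\
&\qquad-(1-t)(1-\tau)(P-TPT^*)\\
&=(1-t\tau)({\bf I}_n-T)P({\bf I}_n-T^*).
\end{align*}
This proves \eqref{5.1}. Now equate the coefficients of $t^k\tau^\ell$ in the $(2,2)$ entry of
\eqref{5.1}, multiply by $p^k$ on the left and by $\bar p^\ell$ on the right, and sum. With $F_2$
the second row of $F$, the result is
$$
|\Theta_{22}(p)|^2-|\Theta_{21}(p)|^2-1=(1-|p|^2)F_2(p)P^{-1}F_2(p)^*\ge0 .\qedhere
$$
\end{proof}

\begin{theorem}[\cite{abcs}]\label{T:all}
If $P>0$, then the formula
\begin{equation}\label{5.2}
S=(\Theta_{11}\star\cE+\Theta_{12})\star(\Theta_{21}\star\cE+\Theta_{22})^{-\star}
\end{equation}
defines a bijection $\cE\mapsto S$ from $\Sch$ onto the set of solutions of $\PR$.
\end{theorem}

The Schur complement below is the one used in \cite{abcs}. Since Theorem \ref{T:main} is already
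available, we need it only at real points.

\begin{proof}
For $\cE\in\Sch$ we have
$|(\Theta_{21}\star\cE)(p)|\le|\Theta_{21}(p)|<|\Theta_{22}(p)|$ by \eqref{2.2} and Lemma
\ref{L:theta}. So the $\star$-inverse in \eqref{5.2} exists.

Since $\Theta(t)\to{\bf I}_2$ as $t\to1$, there is a real interval $\Delta=(t_0,1)\subset\B$,
free of nodes, on which all entries of $\Theta-{\bf I}_2$ have modulus less than $1/2$. For a
function $\sigma:\Delta\to\bH$ put
$\begin{bmatrix}u&v\end{bmatrix}=\begin{bmatrix}1&-\sigma\end{bmatrix}\Theta$. If
$S\in\mathcal R(\B)$ and $\sigma=S|_\Delta$, then \eqref{5.2} is equivalent to
\begin{equation}\label{5.3}
\sigma(\Theta_{21}\cE+\Theta_{22})=\Theta_{11}\cE+\Theta_{12},\quad\mbox{that is,}\quad
u\cE+v=0\quad\mbox{on }\Delta,
\end{equation}
because slice regular functions are determined by their values on $\Delta$.

Add finitely many conditions $S(t)=\sigma(t)$, $t\in\Delta$, to the problem $\PR$. In the enlarged
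Pick matrix, the row indexed by $t$ begins with $\begin{bmatrix}1&-\sigma(t)\end{bmatrix}F(t)$.
By \eqref{5.1}, the Schur complement of $P$ in this matrix has the entries
\begin{align*}
K(t,\tau)&=\begin{bmatrix}1&-\sigma(t)\end{bmatrix}
\Big(\frac{J}{1-t\tau}-F(t)P^{-1}F(\tau)^*\Big)
\begin{bmatrix}1&-\sigma(\tau)\end{bmatrix}^*\\
&=\frac{u(t)\overline{u(\tau)}-v(t)\overline{v(\tau)}}{1-t\tau}.
\end{align*}
By Corollary \ref{C:inf}, $\sigma$ extends to a solution of $\PR$ if and only if all the finite
matrices $[K(t,\tau)]$ are positive semidefinite. For any function $\cE$ on $\Delta$ that
satisfies \eqref{5.3},
\begin{equation}\label{5.4}
K(t,\tau)=u(t)\,\frac{1-\cE(t)\overline{\cE(\tau)}}{1-t\tau}\,\overline{u(\tau)},
\end{equation}
and the middle factor is the entry of the Pick matrix of $\cE$.

Given $\cE\in\Sch$, equation \eqref{5.3} defines a unique $\sigma$. The matrices $[K(t,\tau)]$ are
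positive semidefinite by \eqref{5.4} and Theorem \ref{T:main}, so $\sigma$ extends to a solution.
Conversely, let $S$ be a solution and $\sigma=S|_\Delta$. Then $u=\Theta_{11}-\sigma\Theta_{21}$
has no zeros on $\Delta$, so \eqref{5.3} defines a unique $\cE$ on $\Delta$. Its Pick matrices are
positive semidefinite by \eqref{5.4}, and by Corollary \ref{C:inf} it extends to a function in
$\Sch$. In both directions the extension is unique.
\end{proof}

\section{The determinate case}

This section does not depend on Section 5. For $q\in\bH$ let
$\chi_q(p)=p^2-2p\,{\rm Re}\,q+|q|^2$. This polynomial has real coefficients, and its zero set is
$[q]$.

\begin{proof}[Proof of Theorem \ref{T:det}]
By Theorem \ref{T:main} we may assume that $P\ge0$.

Suppose first that $P>0$. For $\lambda>1$ close to $1$, the Pick matrix of the values
$\lambda s_i$ is still positive definite, so some $S\in\Sch$ takes these values at the nodes. Then
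$\lambda^{-1}S+\varepsilon\chi_{p_1}\cdots\chi_{p_n}$ solves $\PR$ for every sufficiently small
real $\varepsilon$. Hence the solution is not unique.

Suppose now that $xP=0$ for a row $x\ne0$, and let $S$ be any solution. In \eqref{3.2} we must have
$b_k=0$ for all $k<0$. At real points $t$ with $\max|p_i|<t<1$, formula \eqref{3.1} therefore reads
\begin{equation}\label{6.1}
\Big(\sum_{k=0}^\infty t^{-k}xT^kE\Big)S(t)=\sum_{k=0}^\infty t^{-k}xT^kN .
\end{equation}
If some $xT^kE$ is nonzero, the series on the left is nonzero on an open interval. Then
\eqref{6.1} determines $S$ on that interval, and hence on $\B$.

It remains to exclude the case $xT^kE=0$ for all $k\ge0$. This is the known independence property
of quaternionic Vandermonde matrices \cite{lam}, and we include the argument. In this case
$\sum_jx_jf(p_j)=0$ for every polynomial $f(p)=\sum p^kf_k$. Choose $i$ with $x_i\ne0$, and let
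$g$ be the product of the $\chi_{p_j}$ with $p_j\notin[p_i]$. By hypothesis, $[p_i]$ contains at
most one node $p_\ell\neq p_i$. Put $f(p)=g(p)(p-p_\ell)$ if there is such a node, and $f=g$
otherwise. Then $f$ vanishes at every node except $p_i$, so
$\sum_jx_jf(p_j)=x_if(p_i)\ne0$, a contradiction.
\end{proof}

\end{document}
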